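\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\mE{{\mathbb E}}
\def\mI{{\mathbb I}}
\def\mM{{\mathbb M}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\sA{{\mathscr A}}
\def\sE{{\mathscr E}}
\def\sL{{\mathscr L}}
\def\ba{{\bar\alpha}}
\def\wt{\widetilde}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title[Systems driven by stable processes of different orders]
{Weak uniqueness for systems driven by stable processes of different orders}
\author{Claude}
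\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the system
$$
\dif X_t=A(X_{t-})\,\dif Z_t,
$$
where the coordinates of $Z$ are independent stable processes of orders
$\alpha_1,\dots,\alpha_d\in(0,2]$, and $A$ and $A^{-1}$ are bounded. If the orders are equal,
continuity of $A$ implies uniqueness in law. Kassmann, Kim and Kumagai pointed out that
uniqueness and the Feller property are open problems when the orders differ. We prove uniqueness in law,
the strong Feller property and the existence of a heat kernel, for arbitrary orders, when $A$ is
H\"older continuous with exponent
$$
\beta>1-\min_j\alpha_j/\max_j\alpha_j .
$$
Counterexamples show that this threshold cannot be lowered, whatever the values of the smallest and
the largest order. They also show that continuity of $A$ is insufficient as soon as two orders differ.
The positive result covers a class of non-symmetric L\'evy processes and allows a drift and
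measurable dependence on time.
\end{abstract}

\maketitle

\section{Introduction}

For a L\'evy process $Z$ in $\mR^d$, we study the stochastic differential equation
\begin{align}\label{SDE}
\dif X_t=A(t,X_{t-})\,\dif Z_t+b(t,X_t)\,\dif t,\quad t\geq s,\qquad X_s=x,
\end{align}
and the corresponding nonlocal operator
\begin{align}\label{Op}
\sL_tf(x):=\sA\big[f(x+A(t,x)\,\cdot\,)\big](0)+b(t,x)\cdot\nabla f(x).
\end{align}
Here $\sA$ is the generator of $Z$. For each truncation level $r>0$ it has the form
\begin{align}\label{Gen}
\begin{split}
\sA F(0)&=\tfrac12\tr\big(Q\nabla^2F(0)\big)+m_r\cdot\nabla F(0)\\
&\quad+\int_{\mR^d}\big(F(z)-F(0)-1_{|z|\leq r}\,z\cdot\nabla F(0)\big)\nu(\dif z),
\end{split}
\end{align}
where $Q$ is the Gaussian covariance, $\nu$ is the L\'evy measure and $m_r\in\mR^d$.
We assume that the order of $Z$ lies between two numbers $0<\alpha\leq\ba\leq2$. Precisely,
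for some $\kappa_0\geq1$, all $r\in(0,1]$ and all unit vectors $\omega$,
\begin{align}
&\omega\cdot Q\omega+\int_{\{|z|\leq r,\ |z|\leq\kappa_0|\omega\cdot z|\}}|z|^2\nu(\dif z)
\geq\kappa_0^{-1}r^{2-\alpha},\label{Low}\\
&\frac{\tr Q}{r^2}+\frac{|m_r|}{r}+\int_{\mR^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(\dif z)
\leq\kappa_0r^{-\ba}.\label{Up}
\end{align}
The coefficients $A:\mR_+\times\mR^d\to\mR^{d\times d}$ and $b:\mR_+\times\mR^d\to\mR^d$ are Borel
functions such that, for some $\beta,\gamma\in(0,1]$,
\begin{align}\label{Con}
\begin{gathered}
\|A(t,x)\|,\ \|A(t,x)^{-1}\|,\ |b(t,x)|\leq\kappa_0,\\
\|A(t,x)-A(t,y)\|\leq\kappa_0|x-y|^\beta,\qquad |b(t,x)-b(t,y)|\leq\kappa_0|x-y|^\gamma .
\end{gathered}
\end{align}

The example we have in mind is
\begin{align}\label{Cyl}
Z=(Z^1,\dots,Z^d)\ \hbox{ with $Z^j$ independent and }\
\mE\e^{\mathrm{i}uZ^j_t}=\e^{-t|u|^{\alpha_j}},
\end{align}
where $\alpha_j\in(0,2]$. It satisfies \eqref{Low} and \eqref{Up} with $\alpha=\min_j\alpha_j$ and
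$\ba=\max_j\alpha_j$. To check \eqref{Low}, use only one coordinate $j$ with $|\omega_j|\geq d^{-1/2}$.

For this noise, with $b=0$ and $A$ independent of time, Bass and Chen \cite{BC} proved uniqueness in law
when $\alpha_1=\dots=\alpha_d<2$ and $A$ is bounded, continuous and non-degenerate. Chaker \cite{Ch}
treated different orders for diagonal $A$. Kassmann, Kim and Kumagai \cite[Section 1]{KKK} recorded
uniqueness for general $A$ as an open problem. They also asked about the Feller property, which
Kulczycki and Ryznar \cite{KR} had obtained, in its strong form, for Lipschitz $A$ and $\alpha>2\ba/3$.
The best result known to us is that of Kulczycki, Kulik and Ryznar \cite{KKR}. It gives uniqueness, the strong
Feller property and a heat kernel when
\begin{align}\label{Old}
\beta>\ba/\alpha-1,
\end{align}
and therefore requires $\ba<2\alpha$. Our aim is to remove the restriction on the orders and to find the
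optimal replacement for \eqref{Old}.

By a \emph{solution started from $(s,x)$} we mean a probability measure on the Skorokhod space
$D([s,\infty);\mR^d)$ under which the coordinate process satisfies $X_s=x$ and
$f(X_t)-\int_s^t\sL_rf(X_r)\dif r$ is a martingale for each $f\in C^2_b(\mR^d)$.
These measures are the laws of the weak solutions of \eqref{SDE}; see \cite{Ku}.
We write $\|\cdot\|_{\rm var}$ for the total variation norm.

\begin{theorem}\label{Main}
Assume \eqref{Low}--\eqref{Con} and
\begin{align}\label{Bal}
\beta>1-\alpha/\ba,\qquad \gamma>1-\alpha .
\end{align}
Then there is exactly one solution started from each $(s,x)\in\mR_+\times\mR^d$. These solutions form a
Markov family. Denote its transition function by $P_{s,t}(x,\dif y)$. The following statements hold.
\begin{enumerate}[\rm (i)]
\item (Strong Feller property) For each $\lambda\in(0,\alpha/2)$ there is a constant
$c_0=c_0(d,\alpha,\ba,\beta,\gamma,\kappa_0,\lambda)$ such that for all $s<t$ and $x,x'\in\mR^d$,
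\begin{align}\label{SF}
\|P_{s,t}(x,\cdot)-P_{s,t}(x',\cdot)\|_{\rm var}\leq c_0\,((t-s)\wedge1)^{-1/2}|x-x'|^\lambda .
\end{align}

\item (Heat kernel) For all $s<t$ and $x\in\mR^d$, the measure $P_{s,t}(x,\cdot)$ has a density with respect to
Lebesgue measure.

\item (Fokker--Planck equation) Given $\mu_s$, at most one weakly continuous family $(\mu_t)_{t\geq s}$ of
probability measures satisfies
\begin{align}\label{FP}
\mu_t(f)=\mu_s(f)+\int_s^t\mu_r(\sL_rf)\,\dif r,\qquad t\geq s,\ f\in C^2_b(\mR^d).
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
\begin{enumerate}[\rm (i)]
\item The threshold $1-\alpha/\ba$ is always less than $1$. It is $\alpha/\ba$ times the threshold in \eqref{Old}.
We need no symmetry of $Z$, no independence of its coordinates and no regularity in time.

\item Under their stronger hypotheses, \cite{KR,KKR} give more information than (i) and (ii), including a
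larger H\"older exponent and a short time description of the heat kernel. We do not claim that the exponent in
\eqref{SF} is optimal. Densities for anisotropic noises were also obtained in \cite{FJR}.

\item The condition $\gamma>1-\alpha$ is the usual one for $\alpha$-stable noise. It goes back to Tanaka, Tsuchiya
and Watanabe \cite{TTW}; see also \cite{Kul}.
\end{enumerate}
\end{remark}

Our second result shows that the condition on $\beta$ is sharp.

\begin{theorem}\label{Counter}
Let $Z$ be as in \eqref{Cyl}, with $\alpha=\min_j\alpha_j<\ba=\max_j\alpha_j$, and let $b=0$.
Let $n\geq1$ be such that each of $\alpha$ and $\ba$ occurs at least $n$ times among
$\alpha_1,\dots,\alpha_d$. Suppose that
\begin{align}\label{Sub}
0<\beta<(1-\alpha/\ba)\wedge(n/\ba).
\end{align}
Then there is a time-independent matrix function $A$, with $\det A\equiv1$ and with
$\|A-\mI\|_{C^\beta}$ as small as we wish, such that at least two solutions start from every point.
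\end{theorem}

\begin{remark}\rm
\begin{enumerate}[\rm (i)]
\item One can always take $n=1$. Hence the theorem of Bass and Chen fails for \emph{every} choice of orders that
are not all equal.

\item Condition \eqref{Sub} reduces to $0<\beta<1-\alpha/\ba$ if $\ba-\alpha\leq1$, or if $n\geq2$.
So the threshold in \eqref{Bal} is optimal for every noise \eqref{Cyl} with $0<\ba-\alpha\leq1$. In
dimensions $d\geq4$ it is optimal for every pair $\alpha<\ba$.

\item Two cases are not decided here. One is the endpoint $\beta=1-\alpha/\ba$. The other is the range
$1/\ba\leq\beta<1-\alpha/\ba$ for those noises \eqref{Cyl} in which $\ba-\alpha>1$ and one of the extreme
orders occurs only once.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{Main} resembles in part the scheme that Chen and Zhang \cite{CZ} used for non-symmetric
stable-like operators with measurable time dependence. They freeze the coefficient at the terminal point, as in
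Levi's method, and treat small and large jumps separately. They obtain positivity from a well-behaved part of
the L\'evy measure and control the remaining small jumps only through their size.
Our proof has analogues of these three steps, but we cannot sum Levi's series. In time $t$ the process travels a distance
$t^{1/\ba}$, so freezing $A$ displaces it by $t^{(1+\beta)/\ba}$. This is below the smoothing scale
$t^{1/\alpha}$ only under \eqref{Old}.

We freeze instead at a noisy observation $Y=X_t+\eps U$ of the current position, where $U$ is Gaussian. This
point stays at distance about $\eps$ from $X_t$, however far the process moves. Jumps of $Z$ then disturb the
observation at rate $\eps^{-\ba(1-\beta)}$, while they smooth at scale $\eps$ at rate $\eps^{-\alpha}$.
To compare the two effects, we choose one of two solutions by a coin toss and measure how well the coin
can be predicted from $Y$. The prediction error is orthogonal to all functions of $Y$, and this makes the frozen
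operator drop out. The result is a differential inequality in $(t,\eps)$, which we integrate in $\eps$ by
Gronwall's lemma.

Several ingredients are classical. Convex functionals of the ratio of two solutions are a standard tool for
Fokker--Planck equations \cite[Chapter 9]{BKRS}, and the use of mollification and commutator estimates goes back
to \cite{DL}. Formula \eqref{Bruijn} below is the $\chi^2$ form of de Bruijn's identity \cite{St}. Our proof of
Theorem \ref{Main}(ii) is a variant of the method of Debussche and Fournier \cite{DF}. The counterexample
rests on the possibility of delaying a solution on the zero set of a coefficient, which is familiar from
one-dimensional equations \cite{ES,Za}. We make that set a Cantor set, so large that a noise of lower order
does not destroy the delay.

\section{A dissipation estimate for $\sL_t$ at a fixed time}

In this section and the next, the hypotheses of Theorem \ref{Main} are in force. By \eqref{Bal},
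$$
\vartheta:=\max\{\ba(1-\beta),\,1-\gamma\}\in[0,\alpha).
$$
We fix parameters
\begin{align}\label{Par}
0<\delta\leq(\alpha-\vartheta)/4,\qquad N\geq2,\qquad\theta:=\alpha-2\delta\in(0,2).
\end{align}
Unless stated otherwise, constants depend only on $d,\alpha,\ba,\beta,\gamma,\kappa_0,\delta,N$.
In the present section $t$ is fixed, and we write $A(x)$ and $b(x)$ for $A(t,x)$ and $b(t,x)$.
We put $\<u\>:=(1+|u|^2)^{1/2}$.

Let $\mu$ be a probability measure on $\mR^d$ and let $h$ be a Borel function with $|h|\leq1$.
Let $X$ have law $\mu$, let $U$ be an independent standard Gaussian vector, and let $\phi_\eps$ be the density
of $\eps U$. Define
$$
Y:=X+\eps U,\qquad\rho:=\phi_\eps*\mu,\qquad g:=\frac{\phi_\eps*(h\mu)}{\rho},\qquad\xi:=h(X)-g(Y).
$$
We write $\mE_y$ for the conditional expectation given $Y=y$. It is defined for every $y$: under $\mE_y$,
the vector $X$ has law $\phi_\eps(y-x)\mu(\dif x)/\rho(y)$, and $U=(y-X)/\eps$.
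The function $g$ is smooth, and
\begin{align}\label{Orth}
|g|\leq1,\qquad|\xi|\leq2,\qquad\mE_y\,\xi=0 .
\end{align}
We shall work with the quantities
$$
H:=\mE\,h(X)^2,\qquad H_\eps:=\mE\,g(Y)^2,\qquad I_\eps:=\eps^2\,\mE|\nabla g(Y)|^2,
$$
$$
V_\eps:=\mE\,\xi^2=H-H_\eps,\qquad\wt V_\eps:=V_\eps+\eps^N,
$$
and
\begin{align}\label{DefE}
\sE_\eps:=\int_{\mR^d}\!\int_{\mR^d}(h(x)-g(y))^2\,\sL_t[\phi_\eps(y-\cdot)](x)\,\dif y\,\mu(\dif x).
\end{align}
The last integral converges absolutely. Indeed, Taylor's formula and Fubini's theorem give, for all $x$,
\begin{align}\label{Fub}
\int_{\mR^d}\big|\sL_t[\phi_\eps(y-\cdot)](x)\big|\dif y\leq C\|\phi_\eps\|_{W^{2,1}},\qquad
\int_{\mR^d}\sL_t[\phi_\eps(y-\cdot)](x)\,\dif y=0 .
\end{align}
We shall see in Section 3 that $\sE_\eps$ is the rate at which $H_\eps$ decreases in time.
The present section is devoted to the following lower bound for it.

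\begin{theorem}\label{Diss}
There are constants $c_1,c_2>0$ and $\eps_0\in(0,1)$, independent of $t$, $\mu$ and $h$, such that for all
$\eps\in(0,\eps_0]$,
\begin{align}\label{Key}
I_\eps\leq c_1\eps^{\theta}\sE_\eps+c_2\eps^\delta\wt V_\eps .
\end{align}
\end{theorem}

Three lemmas are needed. The first one does not involve the operator.

\begin{lemma}\label{Le1}
{\rm (i)} For all $y,v\in\mR^d$,
\begin{align}\label{Bayes}
\big(g(y+\eps v)-g(y)\big)\,\mE_y\e^{-v\cdot U}=\mE_y\big[\xi\e^{-v\cdot U}\big],\qquad
\eps\nabla g(y)=-\mE_y[\xi U].
\end{align}

{\rm (ii)} We have $V_\eps\to0$ as $\eps\downarrow0$, and
\begin{align}\label{Bruijn}
V_\eps=2\int_0^\eps I_\tau\,\frac{\dif\tau}{\tau}.
\end{align}

{\rm (iii)} Let $q:=N/\delta$. For every random variable $W\geq0$,
\begin{align}\label{Trunc}
\mE[\xi^2W]\leq(1+4\,\mE W^q)\,\eps^{-\delta}\wt V_\eps .
\end{align}
\end{lemma}

\begin{proof}
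(i) With $u=(y-x)/\eps$ we have
$\phi_\eps(y+\eps v-x)=\phi_\eps(y-x)\e^{-v\cdot u-|v|^2/2}$. Hence
$g(y+\eps v)=\mE_y[h(X)\e^{-v\cdot U}]/\mE_y\e^{-v\cdot U}$, which is the first identity.
The second follows by differentiating at $v=0$.

(ii) The variable $g(Y)$ is the orthogonal projection of $h(X)$ onto the square integrable functions of $Y$.
So for every $f\in C_b(\mR^d)$,
$$
\limsup_{\eps\downarrow0}V_\eps\leq\lim_{\eps\downarrow0}\mE\big(h(X)-f(X+\eps U)\big)^2=\|h-f\|^2_{L^2(\mu)}.
$$
Since $C_b(\mR^d)$ is dense in $L^2(\mu)$, we get $V_\eps\to0$.
Next, both $\rho$ and $g\rho$ are annihilated by $\p_\eps-\eps\Delta$. Therefore
$$
\p_\eps(g^2\rho)=\eps\big(2g\Delta(g\rho)-g^2\Delta\rho\big)=\eps\Delta(g^2\rho)-2\eps\rho|\nabla g|^2 .
$$
By $|g|\leq1$ and the bound $I_\eps\leq4d$, which follows from \eqref{Bayes}, all these terms are bounded in
$L^1(\mR^d)$, locally uniformly in $\eps>0$. As $g^2\rho$ is also integrable, $\Delta(g^2\rho)$ has integral zero.
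Thus $H_{\eps'}-H_\eps=2\int_{\eps'}^\eps I_\tau\dif\tau/\tau$ for $0<\eps'<\eps$. Let $\eps'\downarrow0$.

(iii) Distinguishing whether or not $W\leq\eps^{-\delta}$, we find
$$
\mE[\xi^2W]\leq\eps^{-\delta}V_\eps+4\eps^{\delta(q-1)}\mE W^q
=\eps^{-\delta}\big(V_\eps+4\eps^N\mE W^q\big).\qedhere
$$
\end{proof}

In the second lemma we freeze the coefficient at $Y$. It will be applied both to $A$ and to $b$.

\begin{lemma}\label{Le2}
Let $(B,k,\chi)$ be either $(A,d,\beta)$ or $(b,1,\gamma)$, and put $B_\eps:=\phi_\eps*B$.
For $z\in\mR^k$ define
$$
J^B(z):=\mE\big(h(X)-g(Y+B(X)z)\big)^2,\qquad D^B_z(y):=g(y+B_\eps(y)z)-g(y).
$$
Then $J^B\in C^2_b(\mR^k)$. There are constants $\eta_0\in(0,1)$ and $C_0,C>0$ such that for all $\eps\in(0,1)$,
\begin{align}\label{Grad}
|\nabla J^B(0)|\leq C\eps^{\chi-1-\delta}\wt V_\eps,
\end{align}
and, whenever $\eta:=\eps^{\chi-1}|z|\leq\eta_0$,
\begin{align}\label{Conv}
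J^B(z)-J^B(0)-z\cdot\nabla J^B(0)\geq
\tfrac12\mE\big[D^B_z(Y)^2\e^{-C_0\eta\<U\>^2}\big]-C\eta^2\eps^{-\delta}\wt V_\eps .
\end{align}
\end{lemma}

\begin{proof}
We omit the superscript $B$. The regularity of $J$ is clear from the formula
\begin{align}\label{J}
J(z)=\int_{\mR^d}\!\int_{\mR^d}(h(x)-g(y'))^2\phi_\eps(y'-x-B(x)z)\,\dif y'\mu(\dif x).
\end{align}
By \eqref{Con}, $\|\nabla B_\eps\|_\infty\leq C\eps^{\chi-1}$ and
$\|B_\eps(Y)-B(X)\|\leq C\eps^\chi\<U\>$. Let $\Theta(y)$ be the Jacobian matrix of $y\mapsto B_\eps(y)z$,
and put $v:=(B_\eps(Y)-B(X))z/\eps$. Both are linear in $z$, and
$$
\|\Theta\|\leq C\eta,\qquad|v|\leq C\eta\<U\>.
$$
Take $\eta_0$ so small that $\|\Theta\|\leq1/2$ for $\eta\leq\eta_0$. Then $y\mapsto y+B_\eps(y)z$ is a
diffeomorphism of $\mR^d$. Substituting $y'=y+B_\eps(y)z$ in \eqref{J} and writing $D:=D_z(Y)$, we obtain
$$
J(z)=\mE\big[(\xi-D)^2M\big],\qquad M:=\e^{-v\cdot U-|v|^2/2}\det(\mI+\Theta(Y)).
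$$
The same substitution shows that $\mE M=1$. The random variable $\ell_z:=-v\cdot U+\tr\Theta(Y)$ is linear in
$z$. With a constant $C_0$ that is unchanged if $\eta_0$ is decreased,
\begin{align}\label{LogM}
|\ell_z|+|\log M|\leq C_0\eta\<U\>^2,\qquad|\log M-\ell_z|\leq C_0\eta^2\<U\>^2 .
\end{align}

Since $D$ is a bounded function of $Y$, \eqref{Orth} gives $\mE[\xi D]=0$. This and Young's inequality yield
\begin{align*}
J(z)&=\mE\big[\xi^2M-2\xi D(M-1)+D^2M\big]\\
&\geq\mE\Big[\xi^2\Big(M-\frac{2(M-1)^2}{M}\Big)\Big]+\frac12\mE[D^2M].
\end{align*}
Now $M\geq1+\log M$ and $(M-1)^2/M\leq(\log M)^2\e^{|\log M|}$. Because $J(0)=\mE\xi^2$, it follows
from \eqref{LogM} that
$$
J(z)-J(0)-\mE[\xi^2\ell_z]\geq\tfrac12\mE\big[D^2\e^{-C_0\eta\<U\>^2}\big]-C\eta^2\mE[\xi^2W],
$$
where $W:=\<U\>^4\e^{C_0\eta_0\<U\>^2}$. Decrease $\eta_0$ so that $qC_0\eta_0\leq1/4$. Then $\mE W^q\leq C$,
and \eqref{Trunc} gives $\mE[\xi^2W]\leq C\eps^{-\delta}\wt V_\eps$.

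In particular, the differentiable function $J(z)-J(0)-\mE[\xi^2\ell_z]$ vanishes at $0$ and is bounded below
by a multiple of $-|z|^2$ near $0$. Its gradient at $0$ is therefore zero, that is,
$z\cdot\nabla J(0)=\mE[\xi^2\ell_z]$. This proves \eqref{Conv}. Together with \eqref{LogM} and \eqref{Trunc} it
also proves \eqref{Grad}.
\end{proof}

The third lemma is the only place where non-degeneracy is used. Define
$$
\Gamma(y):=\int_{|z|\leq\eps^{1+\delta}}D^A_z(y)^2\,\nu(\dif z)+\big|Q^{1/2}A_\eps(y)^*\nabla g(y)\big|^2,
$$
where $*$ denotes the transpose, and
$$
R(y):=\mE_y\e^{|U|},\qquad G:=\big\{\<U\>^2\leq\eps^{-\beta},\ R(Y)\leq\eps^{-1}\big\}.
$$

\begin{lemma}\label{Le3}
There are constants $\eps_0\in(0,1)$ and $C>0$ such that for $\eps\in(0,\eps_0]$,
$$
I_\eps\leq C\eps^{\theta}\,\mE[\Gamma(Y)1_G]+C\eps^\delta\wt V_\eps .
$$
\end{lemma}

\begin{proof}
Choose $\eps_0$ so that for all $\eps\leq\eps_0$,
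$$
\|A_\eps-A\|_\infty\leq1/(2\kappa_0),\qquad\kappa_0\eps^\delta\leq1,\qquad\eps^{-\kappa_0\eps^\delta}\leq2 .
$$
Fix $y$ with $R(y)\leq\eps^{-1}$, and put
$$
p:=\eps A_\eps(y)^*\nabla g(y),\qquad S(y):=\mE_y\big[|\xi|\,|U|^2\e^{|U|}\big].
$$
By \eqref{Con}, $\eps|\nabla g(y)|\leq2\kappa_0|p|$. Let $|z|\leq\eps^{1+\delta}$ and $v:=A_\eps(y)z/\eps$.
Then $|v|\leq\kappa_0|z|/\eps\leq\kappa_0\eps^\delta\leq1$, and Jensen's inequality gives
$\mE_y\e^{-v\cdot U}\leq R(y)^{|v|}\leq2$. By \eqref{Bayes} and \eqref{Orth},
$$
D^A_z(y)\,\mE_y\e^{-v\cdot U}=\frac{p\cdot z}{\eps}+\mE_y\big[\xi(\e^{-v\cdot U}-1+v\cdot U)\big].
$$
The last term is at most $|v|^2S(y)$ in absolute value. Hence
$$
2|D^A_z(y)|\geq\frac{|p\cdot z|}{\eps}-\kappa_0^2\eps^\delta\frac{|z|}{\eps}S(y).
$$
Suppose $p\neq0$, and set $\omega:=p/|p|$ and $a:=\big(|p|/\kappa_0-\kappa_0^2\eps^\delta S(y)\big)^+$.
If $|z|\leq\kappa_0|\omega\cdot z|$, then $|D_z^A(y)|\geq a|z|/(2\eps)$. The Gaussian term in $\Gamma(y)$ is at
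least $\eps^{-2}a^2\,\omega\cdot Q\omega$. So \eqref{Low} with $r=\eps^{1+\delta}$ gives
$$
\Gamma(y)\geq\frac{a^2}{4\kappa_0\eps^2}\,\eps^{(1+\delta)(2-\alpha)}\geq\frac{a^2}{4\kappa_0}\,\eps^{-\theta}.
$$
We conclude that
\begin{align}\label{Point}
\eps^2|\nabla g(y)|^2\leq C\eps^\theta\Gamma(y)+C\eps^{2\delta}S(y)^2 ,
\end{align}
and this is trivially true when $p=0$. By Jensen's inequality and \eqref{Trunc},
$$
\mE S(Y)^2\leq\mE\big[\xi^2|U|^4\e^{2|U|}\big]\leq C\eps^{-\delta}\wt V_\eps .
$$
Integrating \eqref{Point} over $G$ thus gives the required bound for the contribution of $G$ to $I_\eps$.

For every $j\geq1$ we have $\mE R(Y)^j\leq\mE\e^{j|U|}$, so that $\mP(G^c)\leq C_j\eps^j$.
By \eqref{Bayes} and the Cauchy--Schwarz inequality,
$$
\eps^2\mE\big[|\nabla g(Y)|^21_{G^c}\big]\leq4(\mE|U|^4)^{1/2}\,\mP(G^c)^{1/2}
\leq C\eps^{N+\delta}\leq C\eps^\delta\wt V_\eps .\qedhere
$$
\end{proof}

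\begin{proof}[Proof of Theorem \ref{Diss}]
By \eqref{Op}, \eqref{J} and Fubini's theorem,
$$
\sE_\eps=\sA J^A(0)+(J^b)'(0).
$$
Write $J=J^A$ and use \eqref{Gen} with $r:=\eta_0\eps^{1-\beta}\leq1$. After decreasing $\eps_0$ we may assume
that $\eps^{1+\delta}\leq r$. We bound the terms one by one.

For the large jumps we only use $J\geq0$ and $J(0)=V_\eps$:
$$
\int_{|z|>r}(J(z)-J(0))\,\nu(\dif z)\geq-\nu(|z|>r)\,V_\eps .
$$
For the small jumps we use \eqref{Conv}, in which $\eta=\eta_0|z|/r$. If $|z|\leq\eps^{1+\delta}$, then
$\eta\leq\eps^\beta$, and so $\eta\<U\>^2\leq1$ on $G$. Therefore
\begin{align*}
&\int_{|z|\leq r}\big(J(z)-J(0)-z\cdot\nabla J(0)\big)\nu(\dif z)\\
&\qquad\geq\frac{\e^{-C_0}}2\,\mE\Big[1_G\int_{|z|\leq\eps^{1+\delta}}D^A_z(Y)^2\nu(\dif z)\Big]
-C\eps^{-\delta}\wt V_\eps\int_{|z|\leq r}\frac{|z|^2}{r^2}\nu(\dif z).
\end{align*}
For the Gaussian part, replace $z$ by $\tau z$ in \eqref{Conv}, divide by $\tau^2$ and let $\tau\downarrow0$,
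using Fatou's lemma. Summing over the columns $z$ of $Q^{1/2}$, we get
$$
\tfrac12\tr\big(Q\nabla^2J(0)\big)\geq\tfrac12\mE\big|Q^{1/2}A_\eps(Y)^*\nabla g(Y)\big|^2
-C\eps^{-\delta}\wt V_\eps\,\frac{\tr Q}{r^2}.
$$
For the two first order terms, \eqref{Grad} gives
$$
|m_r\cdot\nabla J(0)|+|(J^b)'(0)|\leq C\eps^{-\delta}\wt V_\eps\Big(\frac{|m_r|}{r}+\eps^{\gamma-1}\Big).
$$
We add these four inequalities. By \eqref{Up} and $r^{-\ba}+\eps^{\gamma-1}\leq C\eps^{-\vartheta}$,
$$
\tfrac12\e^{-C_0}\,\mE[\Gamma(Y)1_G]\leq\sE_\eps+C\eps^{-\vartheta-\delta}\wt V_\eps .
$$
Insert this in Lemma \ref{Le3}. Since $\theta-\vartheta-\delta\geq\delta$ by \eqref{Par}, we arrive at \eqref{Key}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We shall use the function $\varphi(u):=|u|^2/(1+|u|^2)$ and the following consequence of \eqref{Gen} and
\eqref{Up}: for $F\in C_b^2(\mR^d)$ and $r\in(0,1]$,
\begin{align}\label{Crude}
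|\sA F(0)|\leq Cr^{-\ba}\big(\|F\|_\infty+r\|\nabla F\|_\infty+r^2\|\nabla^2F\|_\infty\big).
\end{align}
Existence comes from the usual compactness argument. We state it for equation \eqref{SDE} in $\mR^m$, with an
$m\times d$ matrix that may be degenerate, since it is needed in this form later.

\begin{lemma}\label{Stab}
Let $A_k,b_k$ be bounded Borel coefficients on $\mR_+\times\mR^m$, each Lipschitz in $x$ uniformly in $t$.
Suppose that they converge uniformly to $A,b$. Then the laws of the strong solutions $X^k$ started from $(s,x)$
are tight. Every limit point is a solution for $A,b$ started from $(s,x)$.
\end{lemma}

\begin{proof}
Let $\sL^k_t$ be the generator of $X^k$. The coefficients are bounded uniformly in $k$. Hence
$\sup_{k,t}\|\sL^k_t[\varphi((\cdot-x)/R)]\|_\infty\to0$ as $R\to\infty$, and optional stopping shows that
$\sup_{s\leq t\leq T}|X^k_t|$ is tight for each $T$. By It\^o's formula and \eqref{Crude},
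$\mE\varphi(X^k_{\tau+a}-X^k_\tau)\leq Ca$ for bounded stopping times $\tau$ and $a>0$, with $C$ independent
of $k$. Aldous' criterion \cite[Theorem VI.4.5]{JS} now gives tightness.

For $f\in C_c^\infty(\mR^m)$, the functions $\sL^k_tf(y)$ converge uniformly to $\sL_tf(y)$, which is bounded and
is continuous in $y$. So $\int_s^t\sL_rf(X_r)\dif r$ is a bounded continuous functional of the path, and the
martingale property passes to the limit. It extends to $f\in C^2_b(\mR^m)$ by approximating $f$, $\nabla f$ and
$\nabla^2f$ boundedly and locally uniformly.
\end{proof}

Uniqueness and the strong Feller property will both follow from the next result. Given two probability
measures $\mu^1,\mu^2$, define $\mu$ and $h$ by
$$
\mu:=\tfrac12(\mu^1+\mu^2),\qquad h\mu:=\tfrac12(\mu^1-\mu^2),\qquad|h|\leq1.
$$
Then $H=\int h^2\dif\mu$ satisfies
\begin{align}\label{TV}
\|\mu^1-\mu^2\|_{\rm var}=2\int_{\mR^d}|h|\,\dif\mu\leq2\sqrt H .
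\end{align}
When the measures depend on $t$, we write $H(t)$, $H_\eps(t)$, $V_\eps(t)$, $I_\eps(t)$ and $\sE_\eps(t)$ for the
quantities of Section 2.

\begin{theorem}\label{Mono}
Let $(\mu^1_t)_{t\geq s}$ and $(\mu^2_t)_{t\geq s}$ be weakly continuous families of probability measures that
satisfy \eqref{FP}.
\begin{enumerate}[\rm (i)]
\item The function $t\mapsto H(t)$ is non-increasing on $[s,\infty)$.
\item If $\mu^1_s=\delta_x$ and $\mu^2_s=\delta_{x'}$ with $0<|x-x'|\leq1$, then for $T\in(0,1]$,
$$
H(s+T)\leq CT^{-1}|x-x'|^{\theta(1-\theta/N)}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $s=0$. Apply \eqref{FP} to $f=\phi_\eps(y-\cdot)$. For each $y$, the functions $\rho_t(y)>0$ and
$(g_t\rho_t)(y)$ are Lipschitz in $t$, and for almost every $t$,
\begin{align*}
\p_t(g_t^2\rho_t)(y)&=2g_t(y)\,\p_t(g_t\rho_t)(y)-g_t(y)^2\,\p_t\rho_t(y)\\
&=\int_{\mR^d}\big(2h_t(x)g_t(y)-g_t(y)^2\big)\,\sL_t[\phi_\eps(y-\cdot)](x)\,\mu_t(\dif x).
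\end{align*}
We integrate in $t$ and $y$. By \eqref{Fub} we may use Fubini's theorem and subtract $h_t(x)^2$ inside the
bracket. This gives
\begin{align}\label{Time}
H_\eps(t)-H_\eps(0)=-\int_0^t\sE_\eps(r)\,\dif r .
\end{align}
Note that $H(t)=\lim_{\eps\downarrow0}H_\eps(t)$ is a Borel function of $t$.

Fix $T\in(0,1]$ and put $F(\eps):=\int_0^TV_\eps(t)\dif t\in[0,1]$. By Theorem \ref{Diss} and \eqref{Time},
for $t\leq T$ and $\eps\leq\eps_0$,
\begin{align}\label{Int}
\int_0^tI_\eps(r)\,\dif r+c_1\eps^\theta H_\eps(t)\leq c_1\eps^\theta H_\eps(0)
+c_2\eps^\delta\big(F(\eps)+\eps^N\big).
\end{align}
Both terms on the left are nonnegative. Keeping the first one, with $t=T$, and using \eqref{Bruijn}, we get
$$
F(\eps)\leq2c_1\int_0^\eps\tau^{\theta-1}H_\tau(0)\,\dif\tau+C\eps^N+2c_2\int_0^\eps\tau^{\delta-1}F(\tau)\,\dif\tau .
$$
Since $F$ is bounded and $\tau^{\delta-1}$ is integrable at $0$, Gronwall's lemma gives
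\begin{align}\label{F}
F(\eps)\leq C\int_0^\eps\tau^{\theta-1}H_\tau(0)\,\dif\tau+C\eps^N .
\end{align}
Keeping instead the second term on the left of \eqref{Int}, we get
\begin{align}\label{Heps}
H_\eps(t)\leq H_\eps(0)+C\eps^{\delta-\theta}\big(F(\eps)+\eps^N\big),\qquad t\leq T .
\end{align}

(i) Since $H_\tau(0)\leq1$ and $N>\theta$, \eqref{F} gives $F(\eps)\leq C\eps^\theta$. By \eqref{Heps},
$H_\eps(t)\leq H_\eps(0)+C\eps^\delta$. Letting $\eps\downarrow0$, we find $H(t)\leq H(0)$ for $t\leq1$.
The same argument applies from any later initial time.

(ii) Let $a:=|x-x'|$. Then
$$
H_\eps(0)\leq\int_{\mR^d}\Big(\sqrt{\phi_\eps(y-x)}-\sqrt{\phi_\eps(y-x')}\Big)^2\dif y
=2\big(1-\e^{-a^2/(8\eps^2)}\big).
$$
Hence $H_\eps(0)\leq1\wedge(a/\eps)^2\leq(a/\eps)^\theta$. As $\theta\in(0,2)$, the first of these bounds and
\eqref{F} give $F(\eps)\leq C(a^\theta+\eps^N)$. By (i) and \eqref{Heps},
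$$
TH(T)\leq\int_0^TH(t)\,\dif t=F(\eps)+\int_0^TH_\eps(t)\,\dif t\leq C\eps^{-\theta}(a^\theta+\eps^N).
$$
It remains to choose $\eps=\eps_0a^{\theta/N}$.
\end{proof}

\begin{proof}[Proof of well-posedness, {\rm (i)} and {\rm (iii)}]
A solution exists by Lemma \ref{Stab}, applied to mollifications of $A$ and $b$ in the space variable.
If two solutions of \eqref{FP} agree at time $s$, then $H(s)=0$. By Theorem \ref{Mono}(i) and \eqref{TV}
they agree at all later times. This is (iii).

The one-dimensional distributions of any solution of the martingale problem are weakly continuous in time and
satisfy \eqref{FP}. They are therefore determined by the initial time and the initial law. Uniqueness of
one-dimensional distributions for all initial times and laws implies uniqueness in law and the Markov property;
see \cite[Theorem 4.4.2]{EK} and, for the time-dependent form of the argument, \cite[Section 6.2]{SV}.

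Given $\lambda<\alpha/2$, choose $\delta$ small and $N$ large in \eqref{Par}, so that
$\theta(1-\theta/N)\geq2\lambda$. For $|x-x'|\leq1$, estimate \eqref{SF} follows from Theorem \ref{Mono} and
\eqref{TV}. For $|x-x'|>1$ it is trivial.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Fix $s<t$ and $x$, and let $\mu:=P_{s,t}(x,\cdot)$. Choose $\zeta$ and $\lambda$ with
$\vartheta<\zeta<2\lambda<\alpha$. In this proof constants may also depend on $\zeta$, $\lambda$ and $t-s$.
Let $w\in\mR^d\setminus\{0\}$ be so small that $\tau:=|w|^\zeta<(t-s)\wedge1$.

For $y\in\mR^d$, consider the system in $\mR^{2d}$ formed by two copies of \eqref{SDE} driven by the same $Z$.
By Lemma \ref{Stab} it has a solution $(X,X')$ started from $(y,y+w)$ at time $t-\tau$. By uniqueness, $X_t$ and
$X'_t$ have laws $P_{t-\tau,t}(y,\cdot)$ and $P_{t-\tau,t}(y+w,\cdot)$. Put
$$
W_r:=(X'_r-X_r-w)/|w|,\qquad\sigma:=\inf\{r\geq t-\tau:|W_r|>1\}.
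$$
For $r<\sigma$ we have $|X'_r-X_r|\leq2|w|$, and so
$$
\frac{\|A(r,X_r')-A(r,X_r)\|}{|w|}\leq C|w|^{\beta-1},\qquad
\frac{|b(r,X_r')-b(r,X_r)|}{|w|}\leq C|w|^{\gamma-1}.
$$
Use \eqref{Crude} with truncation level $|w|^{1-\beta}$. It shows that, before time $\sigma$, the generator of the
system applied to $\varphi(W)$ is bounded by $C|w|^{-\vartheta}$. By optional stopping,
$$
\mE\big[1\wedge|W_t|^2\big]\leq2\,\mE\varphi(W_{t\wedge\sigma})\leq C|w|^{\zeta-\vartheta}.
$$
For $f\in C^1_b(\mR^d)$, this estimate and \eqref{SF} give
\begin{align*}
|\mE f(X_t+w)-\mE f(X_t)|&\leq\mE|f(X_t+w)-f(X'_t)|+|\mE f(X'_t)-\mE f(X_t)|\\
&\leq C|w|^{a}\big(\|f\|_\infty+|w|\,\|\nabla f\|_\infty\big),
\end{align*}
where $a:=\frac12\min\{\zeta-\vartheta,\,2\lambda-\zeta\}>0$. The bound is uniform in $y$. By the
Chapman--Kolmogorov equation,
\begin{align}\label{Shift}
\big|\mu(f(\cdot+w))-\mu(f)\big|\leq C|w|^{a}\big(\|f\|_\infty+|w|\,\|\nabla f\|_\infty\big).
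\end{align}
After enlarging $C$, this holds for all $w\in\mR^d$.

Take $f=\phi_\eps*f_0$ with $|f_0|\leq1$, so that $\|\nabla f\|_\infty\leq C/\eps$. Integrating \eqref{Shift}
against $\phi_\eps(w)\dif w$ and taking the supremum over $f_0$, we get
$$
\|\phi_{\sqrt2\eps}*\mu-\phi_\eps*\mu\|_{L^1}\leq C\eps^a .
$$
Thus $\phi_\eps*\mu$ converges in $L^1(\mR^d)$ along $\eps=2^{-j/2}$. It also converges weakly to $\mu$.
Hence $\mu$ has a density.
\end{proof}

\section{Proof of Theorem \ref{Counter}}

Order the coordinates so that $Z=(Z',Z'',Z''')$, where $Z'$ consists of $n$ coordinates of order $\ba$,
$Z''$ consists of $n$ coordinates of order $\alpha$, and $Z'''$ contains the remaining ones, if any.
For a bounded function $\sigma:\mR^n\to[0,\infty)$, consider the following system for $X=(X',Y,X''')$:
\begin{align}\label{Sys}
\dif X'_t=\dif Z'_t,\qquad\dif Y_t=\sigma(Y_{t-})\,\dif Z'_t+\dif Z''_t,\qquad\dif X'''_t=\dif Z'''_t .
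\end{align}
Its matrix $A$ is triangular with unit diagonal. On functions of $y\in\mR^n$ alone, its generator is
\begin{align}\label{GenY}
\sL f=\sigma^{\ba}\Lambda_{\ba}f+\Lambda_\alpha f,\qquad\Lambda_a:=-\sum_{i=1}^n(-\p_i^2)^{a/2}.
\end{align}
By \eqref{Sub} we can fix a number $\varkappa$ with
\begin{align}\label{Kap}
\beta\ba<\varkappa<(\ba-\alpha)\wedge n .
\end{align}
In this section constants depend only on $n,\alpha,\ba,\beta,\varkappa$, and ``periodic'' means
$\mZ^n$-periodic. We write $\bar\psi$ for the mean of a periodic function $\psi$ over a unit cell. We shall
use nonnegative periodic functions and measures that satisfy
\begin{align}\label{Mor}
\int_{B_r(y)}\psi\leq Mr^{n-\varkappa},\qquad y\in\mR^n,\ r\in(0,1].
\end{align}

\begin{lemma}\label{Le4}
Let $\psi\geq0$ be smooth and periodic, and suppose that it satisfies \eqref{Mor}. Then there is a smooth periodic
function $u$ such that
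$$
\Lambda_{\ba}u=\bar\psi-\psi,\qquad\|u\|_\infty+\|\Lambda_\alpha u\|_\infty\leq CM .
$$
\end{lemma}

\begin{proof}
Let $q_t$ be the density of $Z'_t$, and put $u:=\int_0^\infty(q_t*\psi-\bar\psi)\,\dif t$. Expansion in Fourier
series shows that $u$ is smooth and solves the equation. The Fourier coefficients of $\psi$ are bounded by
$\bar\psi\leq CM$, so the same expansion gives
$$
\|q_t*\psi-\bar\psi\|_\infty+\|\Lambda_\alpha(q_t*\psi)\|_\infty\leq CM\e^{-t},\qquad t\geq1 .
$$
The function $q_1$ is a product of one-dimensional stable densities. Hence $q_1\in W^{2,1}(\mR^n)$ and
$q_1(y)\leq C\prod_i(1+|y_i|)^{-1-\ba}$. For $t\leq1$, we partition $\mR^n$ into cubes of side $t^{1/\ba}$ and
use scaling and \eqref{Mor}. This gives $\|q_t*\psi\|_\infty\leq CMt^{-\varkappa/\ba}$.
Scaling also gives $\|\Lambda_\alpha q_t\|_{L^1}\leq Ct^{-\alpha/\ba}$. Therefore
$$
\|\Lambda_\alpha(q_t*\psi)\|_\infty\leq\|\Lambda_\alpha q_{t/2}\|_{L^1}\|q_{t/2}*\psi\|_\infty
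\leq CMt^{-(\alpha+\varkappa)/\ba},\qquad t\leq1 .
$$
By \eqref{Kap}, both bounds are integrable on $(0,1)$.
\end{proof}

\begin{lemma}\label{Le5}
Let $\varsigma\geq0$ and $\psi\geq0$ be continuous and periodic, and suppose that $\psi$ satisfies \eqref{Mor}.
Let $R\geq1$, and take any solution of \eqref{Sys}, started at time $0$, with
\begin{align}\label{Sig}
\sigma(y)=R^{-\varkappa/\ba}\varsigma(Ry).
\end{align}
Put $\mM(f):=\mE\int_0^1f(RY_t)\,\dif t$. Then
\begin{align}\label{Equi}
\big|\bar\psi\,\mM(\varsigma^{\ba})-\mM(\varsigma^{\ba}\psi)\big|\leq CMR^{\varkappa+\alpha-\ba}.
\end{align}
\end{lemma}

\begin{proof}
Mollification preserves $\bar\psi$ and \eqref{Mor}, so we may assume that $\psi$ is smooth. Let $u$ be as in
Lemma \ref{Le4}, and put $f(y):=R^{\varkappa-\ba}u(Ry)$. By \eqref{GenY},
$$
\sL f(y)=\big(\varsigma^{\ba}(\bar\psi-\psi)\big)(Ry)+R^{\varkappa+\alpha-\ba}(\Lambda_\alpha u)(Ry).
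$$
The martingale property gives $|\mE\int_0^1\sL f(Y_t)\dif t|\leq2\|f\|_\infty\leq CMR^{\varkappa-\ba}$,
and \eqref{Equi} follows.
\end{proof}

We now choose the coefficient and approximate it in two different ways.

\begin{proof}[Proof of Theorem \ref{Counter}]
Let $K_0\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $1-\varkappa/n\in(0,1)$, and let
$K:=K_0^n+\mZ^n$. Let $\pi$ be the periodic extension of the product of the natural probability measures on $K_0$.
Then $\pi$ satisfies \eqref{Mor} with $M=C$, and $\pi(B_r(y))\geq C^{-1}r^{n-\varkappa}$ for $y\in K$ and
$r\leq1$.

For $0<a\leq r\leq1$, these two bounds show that an $a$-separated subset of $K\cap B_{2r}(y)$ has at most
$C(r/a)^{n-\varkappa}$ points. So the set of points of $B_r(y)$ within distance $a$ of $K$ has Lebesgue measure
at most $Cr^{n-\varkappa}a^\varkappa$. Define
$$
\varsigma_0(y):=\dist(y,K)^\beta .
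$$
Summing over $a=2^{-j}r$, $j\geq0$, and using $\beta\ba<\varkappa$, we obtain
\begin{align}\label{Inv}
\int_{B_r(y)}\varsigma_0^{-\ba}\leq Cr^{n-\beta\ba}\leq Cr^{n-\varkappa},\qquad y\in\mR^n,\ r\in(0,1].
\end{align}
Let $A$ be the matrix of \eqref{Sys}, where $\sigma$ is given by \eqref{Sig} with $\varsigma=\varsigma_0$.
The $C^\beta$ norm of $\sigma$ is at most $CR^{\beta-\varkappa/\ba}$. Hence $\|A-\mI\|_{C^\beta}\to0$ as
$R\to\infty$.

Fix a starting point. Since $A$ does not depend on time, we may start at time $0$. The periodic functions
$$
\varsigma_k^-:=(\varsigma_0-1/k)^+,\qquad\varsigma_k^+:=\varsigma_0\vee(1/k)
$$
are Lipschitz and converge uniformly to $\varsigma_0$. Let $\mM_k^\pm$ be the functionals of Lemma \ref{Le5} for
the strong solutions with $\varsigma=\varsigma_k^\pm$.

The function $\varsigma_k^-$ vanishes in a uniform neighbourhood of $K$. Let $\psi$ be a mollification of $\pi$
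supported in that neighbourhood. Then $\bar\psi=1$, $(\varsigma_k^-)^{\ba}\psi=0$, and \eqref{Mor} holds with $M$
independent of $k$. By \eqref{Equi},
\begin{align}\label{Minus}
\mM^-_k\big((\varsigma_k^-)^{\ba}\big)\leq CR^{\varkappa+\alpha-\ba}.
\end{align}
For $\varsigma_k^+$ we take $\psi:=(\varsigma_k^+)^{-\ba}\leq\varsigma_0^{-\ba}$. By \eqref{Inv}, both $M$ and
$\bar\psi$ are bounded independently of $k$. Since $(\varsigma_k^+)^{\ba}\psi=1$, \eqref{Equi} gives
\begin{align}\label{Plus}
C\,\mM^+_k\big((\varsigma_k^+)^{\ba}\big)\geq1-CR^{\varkappa+\alpha-\ba}.
\end{align}

By Lemma \ref{Stab}, the two sequences of laws have limit points $\mP^-$ and $\mP^+$. Both are solutions for the
matrix $A$ and the given starting point. The functional $\int_0^1\varsigma_0(RY_t)^{\ba}\dif t$ is bounded and
continuous on the Skorokhod space. So \eqref{Minus} and \eqref{Plus} yield
\begin{align*}
\mE^-\int_0^1\varsigma_0(RY_t)^{\ba}\,\dif t&\leq CR^{\varkappa+\alpha-\ba},\\
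\mE^+\int_0^1\varsigma_0(RY_t)^{\ba}\,\dif t&\geq C^{-1}-R^{\varkappa+\alpha-\ba}.
\end{align*}
The exponent $\varkappa+\alpha-\ba$ is negative by \eqref{Kap}, and $C$ depends neither on $R$ nor on the starting
point. Thus, for all sufficiently large $R$, we have $\mP^-\neq\mP^+$ for every starting point.
\end{proof}

\end{document}
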